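# A SHORT PROOF OF TWO CONSISTENCY RESULTS ON BISECTING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas, Klausner and Lischka proved the consistency of $\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2}$ and of $\mathfrak r_{1/2}<\operatorname{add}(\mathcal M)$. We derive both results, including their $\varepsilon$-versions, from a single $\Delta$-system argument about the first generic real of a Hechler iteration. The proof needs no preservation theorem. It also removes Martin's axiom from their result on the dual Hechler model and gives both inequalities in one model.

## 1. Introduction

Let $S,X\in[\omega]^\omega$ and $\varepsilon\in(0,1/2)$, and consider the proportions

$$\frac{|S\cap X\cap n|}{|X\cap n|}.$$

The set $S$ *bisects* $X$ if they converge to $1/2$, and it *$\varepsilon$-almost bisects* $X$ if all but finitely many of them lie in $(1/2-\varepsilon,1/2+\varepsilon)$. These relations come from [BHK+23] and give variants of the splitting and reaping numbers:

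$$\begin{aligned}\mathfrak s_{1/2}&=\min\{|\mathcal S|\mid \mathcal S\subseteq[\omega]^\omega\text{ and each }X\in[\omega]^\omega\text{ is bisected by some }S\in\mathcal S\},\\ \mathfrak r_{1/2}&=\min\{|\mathcal R|\mid \mathcal R\subseteq[\omega]^\omega\text{ and no }S\in[\omega]^\omega\text{ bisects all }X\in\mathcal R\}.\end{aligned}$$

The cardinals $\mathfrak s_{1/2\pm\varepsilon}$ and $\mathfrak r_{1/2\pm\varepsilon}$ are defined in the same way from $\varepsilon$-almost bisecting. Clearly $\mathfrak s_{1/2\pm\varepsilon}\le\mathfrak s_{1/2}\le\mathfrak c$ and $\mathfrak r_{1/2}\le\mathfrak r_{1/2\pm\varepsilon}$. Also $\omega_1\le\mathfrak r_{1/2}$, since by the law of large numbers a random set almost surely bisects countably many given infinite sets. The following was asked in [BHK+23]:

**Question A.** *Can $\mathfrak s_{1/2}$ be larger than $\mathfrak d$?*

Farkas, Klausner and Lischka [FKL23, Theorems 4.2, 4.7 and 3.4] answered this by forcing $\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2\pm\varepsilon}$, and they also forced $\mathfrak r_{1/2\pm\varepsilon}<\operatorname{add}(\mathcal M)$. They obtain the first inequality either from preservation theorems for countable support iterations, or from a rank analysis of Hechler forcing and a preservation theorem for finite support iterations. The second has a separate proof.

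The shortest earlier proof we know is due to Valderrama [Val24, Section 2], who states the results for $\mathfrak d$ and $\mathfrak b$. He approximates names in a $\sigma$-centred forcing by ground model sets using König's lemma, and proves that the resulting property survives iteration. He then applies this over a Cohen extension, where the category bound $\operatorname{cov}(\mathcal M)\le\mathfrak s_{1/2\pm\varepsilon}$ of [BHK+23] is available, and over a model of CH. His later bounds in terms of strong measure zero sets [Val25] connect the problem with Pawlikowski's theorem on such sets in finite support iterations [Paw90].

The proof below does not approximate names, preserve a property along the iteration, or use the category bound. Instead, it writes down one family which witnesses both inequalities: the preimages, under the first Hechler real, of the members of an independent family. No set in the final model $\varepsilon$-almost bisects uncountably many of them, and checking this is little more than checking the countable chain condition.

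The idea of reading such a family off one generic real is not new. Brendle, Judah and Shelah [BJS92, Theorems 2.1 and 2.5] use an almost disjoint family and a rank argument to read a Luzin set of size $\mathfrak c$ off a Hechler real, and our final counting step is the same as theirs. Related arguments for a Cohen real appear in [CP86] and [Car93], and [Paw90] exploits centred subfamilies of uncountable sets of conditions. The contribution here is that an independent family reduces the bisecting problem to a finite pigeonhole argument, which applies to the whole iteration at once.

In section 2, we state the pigeonhole argument and review Hechler iterations.

In section 3, we prove the main lemma and deduce both consistency results.

In section 4, we note two generalisations which have the same proof.

## 2. Balanced Sets and Hechler Iterations

One relation will cover all values of $\varepsilon$.

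**Definition 2.1.** Let $S,X\subseteq\omega$ and $m\ge1$. We call $S$ *$m$-balanced on* $X$ if for every $n\ge m$, both $S\cap X\cap n$ and $(X\setminus S)\cap n$ have at least $|X\cap n|/m$ elements. We call $S$ *balanced on* $X$ if this holds for some $m$.

The condition gets weaker as $m$ grows. If $S$ $\varepsilon$-almost bisects $X$ for some $\varepsilon\in(0,1/2)$, then $S$ is balanced on $X$.

**Fact 2.2.** Let $m\ge1$, $k=m^2+1$ and $I=[m,m+2k)$. For each $E\in[I]^k$, let $X_E\subseteq\omega$ satisfy $X_E\cap I=E$. Then no $S$ is $m$-balanced on every $X_E$.

*Proof.* Given $S$, some $E\in[I]^k$ is contained in $S$ or disjoint from $S$. For $n=m+2k$, one of $S\cap X_E\cap n$ and $(X_E\setminus S)\cap n$ is then a subset of $m$, whereas $|X_E\cap n|/m\ge k/m>m$. $\square$

Hechler forcing $\mathbb D$ consists of the pairs $(s,f)\in\omega^{<\omega}\times\omega^\omega$, where $(t,g)\le(s,f)$ if $t\supseteq s$, $g\ge f$ pointwise, and $t(i)\ge f(i)$ for $|s|\le i<|t|$. We call $s$ the *stem*. The union of the stems in the generic filter is a dominating real, and its parity is a Cohen real. Beyond this, we use only two evident properties, which also hold for the tree version of $\mathbb D$ used in [FKL23]:

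- **(D1)** Finitely many conditions with stem $s$ have a common extension with stem $s$.
- **(D2)** A condition with stem $s$ has an extension with stem $s^\frown(j)$ for all but finitely many $j\in\omega$.

Let $\mathbb D_\delta$ be the finite support iteration of $\mathbb D$ of length $\delta$, with conditions written as finite partial functions on $\delta$. It is ccc, and it does not change $\mathfrak c$ if $\delta\le\mathfrak c$. Call $p\in\mathbb D_\delta$ *determined* if $p{\restriction}\alpha$ decides the stem of $p(\alpha)$ for every $\alpha\in\operatorname{dom}(p)$. The next two facts are standard.

**Fact 2.3.** The determined conditions are dense. If finitely many of them have the same stems wherever their domains overlap, then they have a common extension which keeps all these stems.

*Proof.* For density, use induction on $\alpha=\max\operatorname{dom}(p)$: extend $p{\restriction}\alpha$ in $\mathbb D_\alpha$ to decide the stem of $p(\alpha)$, and then further to a determined condition. For the second claim, apply (D1) coordinate by coordinate. $\square$

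**Fact 2.4.** If $\operatorname{cf}(\delta)>\omega$, then $\mathbb D_\delta$ forces $\operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)=\operatorname{cf}(\delta)$.

*Proof.* Any set of fewer than $\operatorname{cf}(\delta)$ reals is contained in an intermediate model, and the next step adds a dominating real and a Cohen real over that model. Hence $\mathfrak b,\operatorname{cov}(\mathcal M)\ge\operatorname{cf}(\delta)$. The reals added at a cofinal set of stages similarly witness $\mathfrak d,\operatorname{non}(\mathcal M)\le\operatorname{cf}(\delta)$. Now use $\operatorname{add}(\mathcal M)=\min\{\mathfrak b,\operatorname{cov}(\mathcal M)\}$ and $\operatorname{cof}(\mathcal M)=\max\{\mathfrak d,\operatorname{non}(\mathcal M)\}$ (see [BJ95, Chapter 2]). $\square$

## 3. Models of $\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2}$ and $\mathfrak r_{1/2}<\operatorname{add}(\mathcal M)$

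In the ground model $V$, fix an *independent* family $\mathcal Z\subseteq[\omega]^\omega$ of size $\mathfrak c$. This means that $\bigcap\mathcal A\setminus\bigcup\mathcal B$ is infinite for all disjoint finite $\mathcal A,\mathcal B\subseteq\mathcal Z$. (For a classical example, list the clopen subsets of $2^\omega$ as $(U_j)_{j\in\omega}$ and take the sets $\{j\mid x\in U_j\}$ for $x\in2^\omega$.)

Let $\delta\ge1$, and let $\dot d$ name the Hechler real added at coordinate $0$ of $\mathbb D_\delta$. For $Z\in\mathcal Z$, put

$$\dot X_Z=\{i\in\omega\mid \dot d(i)\in Z\}.$$

By (D2), each $\dot X_Z$ is forced to be infinite.

**Lemma 3.1.** *Let $\dot S$ be a $\mathbb D_\delta$-name for a subset of $\omega$. Then for all but countably many $Z\in\mathcal Z$, it is forced that $\dot S$ is not balanced on $\dot X_Z$.*

*Proof.* Otherwise, for uncountably many $Z\in\mathcal Z$ there are $p_Z\in\mathbb D_\delta$ and $m_Z\ge1$ such that

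$$p_Z\Vdash\text{“}\dot S\text{ is }m_Z\text{-balanced on }\dot X_Z\text{”}.$$

Extending $p_Z$, we may assume that it is determined and that its stem at coordinate $0$ has length at least $m_Z$. Increasing $m_Z$, we may assume that this length is exactly $m_Z$. By the $\Delta$-system lemma, and since there are only countably many stems, we can keep uncountably many $Z$ for which the sets $\operatorname{dom}(p_Z)$ form a $\Delta$-system and the stems on its root do not depend on $Z$. In particular, these $p_Z$ share a stem $s$ at coordinate $0$, and all their $m_Z$ equal $m=|s|$.

Let $k$ and $I=[m,m+2k)$ be as in Fact 2.2. Among the sets we kept, pick pairwise distinct $Z_E$ for $E\in[I]^k$. By Fact 2.3, the conditions $p_{Z_E}$ have a common extension $q$ whose stem at coordinate $0$ is still $s$. By independence, for each $i\in I$ the set

$$J_i=\bigcap_{E\ni i}Z_E\setminus\bigcup_{E\not\ni i}Z_E$$

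is infinite. So we can apply (D2) $2k$ times to extend $q(0)$ to a condition whose stem takes a value in $J_i$ at every $i\in I$. The resulting extension of $q$ forces, for every $E\in[I]^k$, that $\dot X_{Z_E}\cap I=E$ and that $\dot S$ is $m$-balanced on $\dot X_{Z_E}$. This contradicts Fact 2.2. $\square$

**Theorem 3.2.** *Let $V$ be any model of ZFC and let $\operatorname{cf}(\delta)>\omega$. Then in $V^{\mathbb D_\delta}$, for every $\varepsilon\in(0,1/2)$,*

$$\mathfrak r_{1/2}=\mathfrak r_{1/2\pm\varepsilon}=\omega_1,\qquad \operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)=\operatorname{cf}(\delta),\qquad \mathfrak s_{1/2}\ge\mathfrak s_{1/2\pm\varepsilon}\ge\mathfrak c^V.$$

*Proof.* The middle equalities are Fact 2.4. Work in the extension, where $\mathcal Z$ still has the uncountable cardinality $\mathfrak c^V$. By Lemma 3.1, each $S$ $\varepsilon$-almost bisects $X_Z$ for only countably many $Z\in\mathcal Z$. Hence any $\omega_1$ members of $\mathcal Z$ yield a witness for $\mathfrak r_{1/2\pm\varepsilon}\le\omega_1$. Moreover, at least $\mathfrak c^V$ sets $S$ are needed to $\varepsilon$-almost bisect all the $X_Z$. $\square$

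Choosing $\delta$ now gives the desired models.

**Corollary 3.3.** *The following hold, each for all $\varepsilon\in(0,1/2)$ simultaneously:*

1. *If $V\vDash\mathfrak c\ge\omega_2$, then $V^{\mathbb D_{\omega_1}}\vDash\omega_1=\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2\pm\varepsilon}=\mathfrak s_{1/2}=\mathfrak c$.*
2. *If $\kappa\ge\omega_2$ is regular, then $V^{\mathbb D_\kappa}\vDash\omega_1=\mathfrak r_{1/2}=\mathfrak r_{1/2\pm\varepsilon}<\operatorname{add}(\mathcal M)=\kappa$.*
3. *If $V\vDash\mathfrak c\ge\omega_3$, then $V^{\mathbb D_{\omega_2}}\vDash\mathfrak r_{1/2\pm\varepsilon}<\operatorname{add}(\mathcal M)=\operatorname{cof}(\mathcal M)<\mathfrak s_{1/2\pm\varepsilon}$.*

Item (1) is [FKL23, Theorem 4.7] without the hypothesis MA. For $\mathfrak c=\omega_2$, it also gives the values obtained from a different forcing in [FKL23, Theorem 4.2]. Item (2) with $\kappa=\mathfrak c^+$ is the Hechler model in the proof of [FKL23, Theorem 3.4].

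## 4. Two Generalisations

For $\rho\in(0,1)$, the cardinals $\mathfrak s_\rho$ and $\mathfrak r_\rho$ of [FKL23] are defined by requiring the limit $\rho$ in place of $1/2$. A set with such a limiting proportion in $X$ is balanced on $X$. Therefore the same family shows that $\mathfrak r_\rho\le\omega_1$ and $\mathfrak s_\rho\ge\mathfrak c^V$ in $V^{\mathbb D_\delta}$, for all $\rho\in(0,1)$.

Lemma 3.1 extends a stem only at coordinate $0$; at the other coordinates it only needs common extensions. The later iterands may thus be arbitrary $\sigma$-centred forcing notions, with the index of a centred piece playing the role of the stem. The first iterand may also be Cohen forcing $\omega^{<\omega}$, which satisfies (D1) and (D2) when each condition is its own stem. Every such finite support iteration, including a single Cohen step, forces $\mathfrak r_{1/2\pm\varepsilon}=\omega_1$ and $\mathfrak s_{1/2\pm\varepsilon}\ge\mathfrak c^V$.
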